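\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\Ac}{\overline{\mathbb A}}
\newcommand{\Tor}{\operatorname{Torsion}}
\newcommand{\Lk}{\operatorname{Linking}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Linking number and orbits of prescribed Torsion\\ for a surface diffeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

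\begin{document}
\maketitle

\begin{abstract}
\noindent Florio proved that, for a $\mathcal C^1$ diffeomorphism of the plane, the linking number of two points at a finite time is the torsion of some point at that time. We sharpen this theorem and prove an asymptotic version for orbits: if the two points lie in a forward invariant closed disc and one of them is asymptotically periodic, then their asymptotic linking number is the torsion of every point of a minimal set. The same method shows that every $\mathcal C^1$ diffeomorphism of $\T^2$ isotopic to the identity has an orbit of null torsion, which answers a question of B\'eguin and Rezig Boubaker. On the closed annulus, it realizes every rotation number by a minimal set of null torsion, with no twist or conservativity assumption.
\end{abstract}

\section{Introduction}

Let $f$ be the time-one map of a $\mathcal C^1$ isotopy $(f_t)_t$ which starts at the identity, on a surface with trivialized tangent bundle. Following Ruelle \cite{ruelle}, one measures how fast the differential turns tangent vectors. The mean angular speed of $Df_t(z)\xi$ for $0\le t\le n$ is denoted by $\Tor_n(z,\xi)$, and its limit, if there is one, is the \emph{torsion} $\Tor(z)$ of the orbit of $z$. In the plane, the mean angular speed of $f_t(y)-f_t(x)$ defines in the same way $\Lk_n(x,y)$ and the \emph{linking number} $\Lk(x,y)$.

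B\'eguin and Rezig Boubaker \cite{BB} used non-zero linking numbers to find orbits of non-zero torsion. Florio \cite[Theorem 1.1]{florio} then obtained an exact relation at finite time: for all $x\ne y$ there is $z\in[x,y]$ such that
\begin{equation}\label{eq:florio}
\Tor_1(z,y-x)=\Lk_1(x,y).
\end{equation}
In \cite[Section 3]{florio} she asks whether the asymptotic quantities satisfy a similar relation. She proves that, if the forward iterates of $[x,y]$ stay bounded, then $\Lk(x,y)$ is the mean torsion of an invariant measure. This measure need not be ergodic. It provides an orbit with torsion at least $\Lk(x,y)$ and an orbit with torsion at most $\Lk(x,y)$, but no orbit with equality. Our main result gives such an orbit.

\begin{theorem}\label{thm:main}
Let $(F_t)_t$ be an isotopy in $\Diff^1(\R^2)$ from the identity to $F$, and let $D$ be a closed round disc with $F(D)\subset D$. Let $x\ne y$ be points of $D$. Assume that $x$ is periodic or, more generally, that $|F^n(x)-F^n(p)|\to0$ for some periodic point $p$. Let $l$ be the limit, or any accumulation point, of the sequence $\Lk_n(x,y)$. Then there is a minimal set $\Lambda\subset D$ such that
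\[
\Tor(z)=l\qquad\text{for every }z\in\Lambda .
\]
In particular $l$ is the torsion of an ergodic measure. If $l\in2\pi\Q$, then $\Lambda$ can be taken to be a periodic orbit.
\end{theorem}

\noindent Nothing is assumed on the orbit of $y$, and a suitable disc always exists when $F$ has compact support. The theorem does not place $z$ on the segment $[x,y]$, and we do not know whether it holds when neither point is asymptotically periodic. For arbitrary pairs we prove the following quantitative form of \eqref{eq:florio}.

\begin{theorem}\label{thm:finite}
Let $(F_t)_t$ be an isotopy in $\Diff^1(\R^2)$ from the identity to $F$, let $x\neq y$ and put $l=\Lk_1(x,y)$. For $\beta\in(0,\pi)$ let
\[
E_\beta=\{z\in[x,y]:\ l+\beta-\pi\le\Tor_1(z,y-x)\le l+\beta\}.
\]
Then $F(E_\beta)$ meets every line of direction $e^{i\beta}(F(y)-F(x))$ which separates $F(x)$ from $F(y)$. In particular $F(E_\beta)$ has length at least $|F(y)-F(x)|\sin\beta$.
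\end{theorem}

\noindent One recovers \eqref{eq:florio} by letting $\beta$ tend to $0$ and to $\pi$ and using the connectedness of the segment.

The proof of Theorem \ref{thm:main} depends on the arithmetic of $l/2\pi$. In the rational case we enlarge a set of unlinked periodic points until it contains, or accumulates on, a point with the required torsion. In the irrational case we take a Hausdorff limit of topologically monotone periodic orbits, in the sense of Boyland \cite{boyland}, of small $\mathcal C^0$ perturbations of $F$. Such perturbations give no control on derivatives. What passes to the limit is that long pieces of orbit come back near their initial position without braiding, and we show that this determines the torsion.

The method also applies to the torus. Matsumoto and Nakayama \cite{MN} found an invariant measure of null torsion for every $\mathcal C^\infty$ diffeomorphism of $\T^2$ isotopic to the identity, and Florio \cite{florio} deduced the $\mathcal C^1$ case from \eqref{eq:florio}. Whether there is an ergodic such measure, or even one orbit of null torsion, is the first question in the introduction of \cite{BB}.

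\begin{theorem}\label{thm:torus}
Every $\mathcal C^1$ diffeomorphism of $\T^2$ isotopic to the identity has a minimal set all of whose points have null torsion.
\end{theorem}

On the annulus, Crovisier \cite{crovisier} constructed orbits of null torsion and prescribed rotation number for twist maps, and Florio \cite{florio2} studied points of null torsion for negative-torsion maps. On the closed annulus no hypothesis of this kind is needed.

\begin{theorem}\label{thm:annulus}
Let $f$ be a $\mathcal C^1$ diffeomorphism of the closed annulus isotopic to the identity, and let $\rho$ be the rotation number of some point. Then there is a minimal set all of whose points have rotation number $\rho$ and null torsion. If $\rho\in\Q$, it can be taken to be a periodic orbit.
\end{theorem}

\noindent The assertion on rotation numbers is proved for homeomorphisms (Proposition \ref{prop:rotation}). Handel \cite{handel} realized all rotation numbers of points, apart from a discrete set, by compact invariant sets. Conejeros and Tal \cite{CT}, extending a result of Le Calvez, removed the exceptional set in the area-preserving case, and they record the general case as open.

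Several ideas used below come from earlier work. Enlarging unlinked sets of fixed points is familiar from the theory of maximal isotopies; see \cite{lecalvez} and, in connection with torsion, \cite{yan}. Passing to the limit on ordered periodic orbits is Katok's construction \cite{katok} for twist maps. The topological nature of the torsion of non-atomic measures was discovered by Gambaudo and Ghys \cite{GG}. The quantity used in the Appendix is a variant of the fractional Dehn twist coefficient \cite{HKM}. The proof of Theorem \ref{thm:finite} is a removal of bigons, as for the graded curves of \cite{KS}.

Section \ref{sec:def} contains the definitions and the results that we quote. Theorem \ref{thm:finite} is proved in Section \ref{sec:finite}. In Section \ref{sec:asym} we deduce the other three theorems from four propositions, which we then prove. One technical estimate is left to the Appendix.

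\section{Definitions and first properties}\label{sec:def}

\subsection{Notation}

We identify $\R^2$ with $\C$ and put $\A=\C/\Z$, $\T^2=\C/(\Z+i\Z)$ and $\Ac=\{0\le\im u\le1\}/\Z$. These surfaces carry the metric and the trivialization induced by $\C$. Angles are measured in radians. Minimal sets are compact and non-empty. An isotopy is \emph{relative to} a set $K$ if its restriction to $K$ does not depend on time. The isotopies used to define torsion are paths in $\Diff^1$, extended by $f_{t+1}=f_t\circ f$. All other isotopies are paths of homeomorphisms.

\subsection{Torsion and Linking number}

Let $T_n(z,\xi)$ be the variation of a continuous argument of $Df_t(z)\xi$ for $t\in[0,n]$. For an isotopy $(F_t)_t$ of the plane and $x\ne y$, let $L_n(x,y)$ be the variation of a continuous argument of $F_t(y)-F_t(x)$. Thus $\Tor_n=T_n/n$ and $\Lk_n=L_n/n$.

Both $T_n$ and $L_n$ are continuous and additive along orbits. They do not change under a homotopy of the isotopy with fixed ends. By \cite[Lemma 2.1]{florio},
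\begin{equation}\label{eq:vectors}
|T_n(z,\xi)-T_n(z,\xi')|<\pi .
\end{equation}
Since the isotopy is $\mathcal C^1$,
\begin{equation}\label{eq:diagonal}
L_n(x_k,y_k)\to T_n(z,\xi)\qquad\text{if }x_k,y_k\to z\text{ and }\frac{y_k-x_k}{|y_k-x_k|}\to\xi .
\end{equation}
In particular $L_1$ is bounded on bounded sets. The torsion of a fixed point $z$ always exists, since it is $2\pi$ times the rotation number of the action of $Df(z)$ on directions. It equals $T_1(z,\xi)$ if $Df(z)\xi$ is a positive multiple of $\xi$. On $\Ac$, boundary points have null torsion, because the isotopy preserves the direction of the boundary.

In the next two lemmas, $D$ is a closed round disc with $F(D)\subset D$.

\begin{lemma}\label{lem:boundary}
If $w\in\partial D$ is fixed, then $\Lk(w,u)=\Tor(w)$ for every $u\in D\setminus\{w\}$.
\end{lemma}

\begin{proof}
Let $a(u)\in(-\pi/2,\pi/2)$ be the angle from the inner normal at $w$ to $u-w$. On the connected set $D\setminus\{w\}$, the function $L_1(w,u)-a(F(u))+a(u)$ is continuous with values in $2\pi\Z$. So it is a constant $c$, and $|L_n(w,u)-nc|<\pi$. Letting $u$ tend to $w$ along the inner normal $\xi$ gives $|T_n(w,\xi)-nc|\le\pi$.
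\end{proof}

\begin{lemma}\label{lem:asymptotic}
Let $x,p,y\in D$ with $y\notin\{x,p\}$. If $|F^n(x)-F^n(p)|\to0$, then $L_n(x,y)-L_n(p,y)=o(n)$.
\end{lemma}

\begin{proof}
Fix $N$. There is $\varepsilon>0$ such that $|L_N(u,v)-L_N(u',v)|\le2\pi$ whenever $u,u',v\in D$, $v\notin\{u,u'\}$ and $|u-u'|<\varepsilon$. Indeed, consider a convergent sequence of such triples with $|u-u'|\to0$. If $u$ and $v$ have different limits, the difference tends to $0$. Otherwise its accumulation points have modulus less than $\pi$, by \eqref{eq:diagonal} and \eqref{eq:vectors}. Summing over blocks of length $N$ gives $\limsup|L_n(x,y)-L_n(p,y)|/n\le2\pi/N$, and $N$ is arbitrary.
\end{proof}

\subsection{Rotation numbers and monotone orbits}\label{sub:known}

Let $f$ be a homeomorphism of $\Ac$ isotopic to the identity, with a lift $\tilde f$. Put $\rho_n(z)=\frac1n\re(\tilde f^n(\tilde z)-\tilde z)$, where $\tilde z$ lifts $z$. The limit of $\rho_n(z)$, if it exists, is the \emph{rotation number} of $z$. Rotation vectors on $\T^2$ are defined in the same way.

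\begin{definition}
Let $g$ be a homeomorphism of an open annulus or of a torus. A periodic orbit $P$ is \emph{monotone} if the surface can be identified with $\A$ or $\T^2$, by a homeomorphism, so that $g$ is isotopic to a translation relative to $P$. We call such an identification \emph{model coordinates}.
\end{definition}

We use the following four theorems. In the first three, the homeomorphisms are isotopic to the identity.

\begin{description}
\item[Franks \cite{franks}.] On $\Ac$, every rational number in $[\liminf\rho_n(z),\limsup\rho_n(z)]$ is the rotation number of a periodic point.
\item[Boyland \cite{boyland}.] If a homeomorphism $g$ of $\Ac$ has a periodic point of rotation number $r\notin\Z$, and neither boundary circle has rotation number $r$, then $g$ has a monotone orbit $P$ of rotation number $r$ in the interior. In suitable model coordinates, $\tilde g$ is isotopic to $u\mapsto u+r$ relative to the preimage $\tilde P$ of $P$.
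\item[Parwani \cite{parwani}.] If a homeomorphism of $\T^2$ has a periodic orbit with non-zero rotation vector, then it has a monotone orbit.
\item[Hopf \cite{hopf}.] For a compact connected set $E\subset\C$, the set of real $s>0$ such that $E\cap(E+s)=\emptyset$ is closed under addition.
\end{description}

\noindent In \cite{parwani}, monotone means that the isotopy class relative to the orbit contains a map of finite order. This agrees with our definition, because a finite order homeomorphism of $\T^2$ isotopic to the identity is conjugate to a translation.

We also need some standard facts on arcs; see \cite[Chapter 1]{FM}. Let $K$ be a closed discrete subset of $\C$, $\A$ or $\T^2$ with hyperbolic complement. A \emph{$K$-arc} is a simple arc which joins two distinct points of $K$ and meets $K$ nowhere else. Every $K$-arc $e$ is homotopic, in the complement of $K$, to a unique $K$-arc $e^*$ which is geodesic for the Poincar\'e metric. Disjoint arcs have disjoint geodesic representatives. A translation $R$ preserving $K$ is an isometry, so $(R(e))^*=R(e^*)$. If $K$ is finite, a family of disjoint $K$-arcs is carried onto the family of their geodesic representatives by a homeomorphism isotopic to the identity relative to $K$.

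\section{Relation between Torsion and Linking number at finite time}\label{sec:finite}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Put $\xi=y-x$, $z(s)=x+s\xi$ and $\gamma(s)=F(z(s))$ for $s\in[0,1]$. Let $\Delta$ be one of the lines in the statement. By Sard's theorem almost all of these lines are transverse to $\gamma$. Since $E_\beta$ is compact, we may assume that $\Delta$ is transverse to $\gamma$. There are then $2k+1$ crossing points, and we argue by induction on $k$.

Suppose that the only crossing point is $\gamma(s_0)$. For $s<s_0<s'$ the chord $\gamma(s')-\gamma(s)$ is not parallel to $\Delta$, so $L_1(z(s),z(s'))\not\equiv l+\beta$ modulo $\pi$. At $(s,s')=(0,1)$ this linking number equals $l$. By continuity it stays in $(l+\beta-\pi,l+\beta)$. Letting $s,s'\to s_0$ and using \eqref{eq:diagonal}, we get $z(s_0)\in E_\beta$.

Let now $k\ge1$. On each side of $\Delta$ there are $k$ disjoint subarcs of $\gamma$ with both ends on $\Delta$. Each of them bounds a disc together with a segment of $\Delta$. If all the discs on the side of $F(x)$ contain $F(x)$, then the first crossing point of $\gamma$ lies inside all the corresponding segments, so it is the middle one of the $2k+1$ points on $\Delta$. The same holds for $F(y)$ and the last crossing point. The first and last crossing points are distinct. Hence one of the discs contains neither $F(x)$ nor $F(y)$.

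Take such a disc which is minimal for inclusion. It meets $\gamma$ only along its boundary subarc. Push this subarc across $\Delta$ by a $\mathcal C^1$ isotopy supported near the disc, and append this isotopy to $(F_t)_t$. Exactly two crossings disappear. The support avoids $F(x)$, $F(y)$ and the other crossing points, so $l$ and the torsions at the remaining crossings are unchanged. The induction hypothesis gives a point of $F(E_\beta)\cap\Delta$.

Finally, the orthogonal projection of $F(E_\beta)$ along $\Delta$ contains an interval of length $|F(y)-F(x)|\sin\beta$. This gives the bound on the length.
\end{proof}

\section{Relation between asymptotic Torsion and Linking number}\label{sec:asym}

We first state the four propositions on which the remaining theorems rest. Their proofs occupy Subsections \ref{sub:periodic}--\ref{sub:torsion}. The first one treats periodic points.

\begin{proposition}\label{prop:periodic}
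\begin{itemize}
\item[$(i)$] Let $F$ and $D$ be as in Theorem \ref{thm:main}, and let $x\ne y$ be periodic points in $D$. Then there is a periodic point $z\in D$ with $\Tor(z)=\Lk(x,y)$.
\item[$(ii)$] Let $f$ be a $\mathcal C^1$ diffeomorphism of $\Ac$ or $\T^2$ isotopic to the identity, with a periodic point $y$. Then $f$ has a periodic point of null torsion with the same rotation number or vector as $y$.
\end{itemize}
\end{proposition}

The other three involve the following notion. Let $f$ be a homeomorphism, isotopic to the identity, of an open annulus or a torus $S$. Let $z$ be a non-periodic point, let $M\ge1$ and put $K=\{z,f(z),\dots,f^M(z)\}$. Choose disjoint closed topological discs $B_0,\dots,B_M$ with $f^j(z)$ in the interior of $B_j$. If $f^n(z)$ is close enough to $z$, there is a homeomorphism $h$ supported in $\bigcup_jB_j$ such that
\[
h(f^{n+j}(z))=f^j(z),\qquad 0\le j\le M .
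\]
We call $h\circ f^n$ a \emph{closing} of $f^n$. It fixes $K$ pointwise. By Alexander's trick, any two closings of $f^n$ are isotopic relative to $K$.

\begin{definition}
The point $z$ is \emph{unbraided} if, for every choice of $M$ and of the discs $B_j$, it has a neighborhood $U$ with the following property: whenever $n\ge1$ and $f^n(z)\in U$, the closings of $f^n$ are isotopic to the identity relative to $K$.
\end{definition}

\begin{proposition}\label{prop:limit}
Let $g_k$ be homeomorphisms of $S$ converging to $f$ uniformly on compact sets, and let $z_k$ belong to a monotone orbit of $g_k$. If $z_k$ converges to a point $z\in S$ which is not periodic for $f$, then $z$ is unbraided.
\end{proposition}

\begin{proposition}\label{prop:rotation}
Let $f$ be a homeomorphism of $\Ac$ isotopic to the identity, and let $\rho\notin\Q$ be an accumulation point of $\rho_n(y)$ for some $y$. Then there is an infinite minimal set $\Lambda$ all of whose points have rotation number $\rho$. Moreover, either $\Lambda$ lies in the boundary, or it lies in the interior and all its points are unbraided.
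\end{proposition}

\begin{proposition}\label{prop:torsion}
Let $f$ be a $\mathcal C^1$ diffeomorphism of $\A$ or $\T^2$ isotopic to the identity. Every unbraided point of an infinite minimal set has null torsion.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Reductions.} If $y=p$ we exchange $x$ and $y$. Otherwise Lemma \ref{lem:asymptotic} allows us to replace $x$ by $p$. So we may assume that $x$ is periodic, of period $q$. Since $L_1$ is bounded on $D$, the number $l$ is an accumulation point of $\Lk_{qn}(x,y)$. If $\Lambda$ solves the problem for $F^q$ and $ql$, then $\bigcup_{j<q}F^j(\Lambda)$ solves it for $F$ and $l$. We may therefore assume that $x$ is fixed.

If $\Tor(x)=l$ we take $\Lambda=\{x\}$. So we assume $\Tor(x)\neq l$, and then $x$ is interior to $D$ by Lemma \ref{lem:boundary}. We normalize $D$ to be the unit disc and put $\rho=l/2\pi$.

\emph{Construction of an annulus homeomorphism.} The function $m(s)=\max_{|u|\le s}|F(u)|$ is continuous, strictly increasing and unbounded, and $m(1)\le1$. Let $c$ be the radial homeomorphism which is the identity on $D$ and sends the radius $s\ge1$ to $\min\{s,m^{-1}((1+s)/2)\}$. The homeomorphism $F'=F\circ c$ agrees with $F$ on $D$, and
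\[
|F'(u)|\le\frac{1+|u|}2\qquad\text{for }|u|\ge1 .
\]
Hence backward orbits of points outside $D$ tend to infinity, and every compact $F'$-invariant set lies in $D$.

The annulus between the circle $\{|u|=2\}$ and its preimage is a fundamental domain for $F'^{-1}$ on $\{|u|\ge2\}$. On this set, $F'^{-1}$ is therefore conjugate to $u\mapsto2e^{i\theta}u$, for any $\theta$ we like. We add the circle of directions at infinity in the conjugating chart, and we replace $x$ by its circle of tangent directions. This turns $F'$ into a homeomorphism $f$ of a closed annulus, isotopic to the identity.

For a suitable lift of $f$, the difference $n\rho_n(u)-L_n(x,u)/2\pi$ is bounded for $u\in D\setminus\{x\}$, and the circle over $x$ has rotation number $\Tor(x)/2\pi\ne\rho$. We choose $\theta$ so that the rotation number of the other boundary circle also differs from $\rho$. Note that $\rho$ is an accumulation point of $\rho_n(y)$.

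\emph{The rational case.} If $\rho\in\Q$, Franks' theorem gives a periodic point $y'$ of rotation number $\rho$. It is interior to the annulus, so $y'\in D\setminus\{x\}$ and $\Lk(x,y')=l$. Proposition \ref{prop:periodic}$(i)$ gives the required periodic orbit.

\emph{The irrational case.} If $\rho\notin\Q$, Proposition \ref{prop:rotation} gives an infinite minimal set $\Lambda\subset D\setminus\{x\}$. Every $z\in\Lambda$ satisfies $\Lk(x,z)=l$ and is unbraided for $F'$ on $\C\setminus\{x\}$. The map $c$ is isotopic to the identity relative to $D$, so $F^n$ and $F'^n$ are isotopic relative to $D$. Thus $z$ is also unbraided for $F$.

The isotopy $F_t-F_t(x)+x$ fixes $x$ and has the same torsions and linking numbers as $(F_t)_t$. In the coordinate $\zeta\in\A$ defined by $u=x+e^{2\pi i\zeta}$, it becomes an isotopy in $\Diff^1(\A)$. By Proposition \ref{prop:torsion}, the torsion of $z$ in this coordinate is zero. Since $du=2\pi i(u-x)\,d\zeta$, the quantity $T_n$ computed in the plane exceeds the one computed in $\A$ by $L_n(x,z)$. Hence $\Tor(z)=l$.
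\end{proof}

\subsection{Consequences over the torus, the annulus and the disc}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
If the diffeomorphism $f$ has a periodic point, we apply Proposition \ref{prop:periodic}$(ii)$. Assume that it has none. Take two nearby points $f^{n}(y)$ and $f^{n'}(y)$ of an orbit, with $n<n'$. Join them by a short arc avoiding the intermediate iterates, and compose $f$ with a homeomorphism, supported near this arc, which sends $f^{n'}(y)$ to $f^n(y)$. In this way we obtain homeomorphisms $g_k\to f$, each with a periodic orbit.

For large $k$ the map $g_k$ has no fixed point. By Brouwer's plane translation theorem its lifts have no periodic point, so the rotation vector of the periodic orbit is not zero. Parwani's theorem gives monotone orbits $P_k$ of $g_k$. A subsequence converges in the Hausdorff topology to a compact $f$-invariant set. Any minimal subset of it is infinite, and its points have null torsion by Propositions \ref{prop:limit} and \ref{prop:torsion}.
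\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:annulus}]
If $\rho\in\Q$, we apply Franks' theorem and Proposition \ref{prop:periodic}$(ii)$. Otherwise let $\Lambda$ be given by Proposition \ref{prop:rotation}. If $\Lambda$ lies in the boundary, its points have null torsion. If not, we identify the interior of $\Ac$ with $\A$ by a diffeomorphism acting only on the vertical coordinate. It preserves the horizontal direction, so it changes $T_n$ by less than $2\pi$. Proposition \ref{prop:torsion} then applies.
\end{proof}

Theorem \ref{thm:main} also answers the second question in the introduction of \cite{BB}, in the case of the disc.

\begin{corollary}
An area-preserving diffeomorphism of the disc with compact support, other than the identity, has periodic orbits with infinitely many different torsions. In particular it has periodic orbits of non-zero torsion.
\end{corollary}

\begin{proof}
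We use a compactly supported isotopy. It is shown in \cite[Section 4]{BB} that some point has a linking number $l\ne0$ with some fixed point $x$. By Lemma \ref{lem:boundary}, $x$ is interior. Blowing up $x$ gives a homeomorphism of the closed annulus which preserves a measure of full support and has points of rotation numbers $0$ and $l/2\pi$. By Franks' version of the Poincar\'e--Birkhoff theorem \cite{franks2}, each rational $r$ between these two numbers is the rotation number of a periodic point. If this point lies over $x$, then $\Tor(x)=2\pi r$. Otherwise Theorem \ref{thm:main} gives a periodic orbit of torsion $2\pi r$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:periodic}}\label{sub:periodic}

We write $(f_t)_t$ for the isotopy in both cases, and $\Sigma$ for $D$, $\Ac$ or $\T^2$. Passing to an iterate, we assume that the given points are fixed. If one of them lies on $\partial\Sigma$, it has the required torsion (by Lemma \ref{lem:boundary} in case $(i)$). So we assume that they are interior.

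\subsubsection{Modification of the isotopy}

Suppose that the isotopy fixes a finite set $X$ in the interior of $\Sigma$. Let $V$ be the complement of $X$, taken in the plane in case $(i)$ and in the interior of $\Sigma$ in case $(ii)$.

\begin{lemma}\label{lem:fix}
Let $w\in V$ be a fixed point whose trajectory $(f_t(w))_{t\in[0,1]}$ is contractible in $V$. Then the isotopy is homotopic, with fixed ends, to an isotopy in $\Diff^1$ which fixes $X\cup\{w\}$.
\end{lemma}

\begin{proof}
Evaluation at $w$ is a fibration from the group of compactly supported diffeomorphisms of $V$ onto $V$. Lifting a contraction of the trajectory gives a contractible loop $(k_t)_t$ in this group, based at the identity, with $k_t(w)=f_t(w)$. The isotopy $k_t^{-1}\circ f_t$ has the required properties.
\end{proof}

In case $(i)$ we compose $f_t$ with the direct similarity sending $(f_t(x),f_t(y))$ to $(x,y)$. These similarities form a loop, and the effect is to subtract $\Lk(x,y)$ from all torsions and linking numbers. The new isotopy fixes $X=\{x,y\}$.

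In case $(ii)$ we compose $f_t$ with a loop of translations, so that the trajectory of $y$ becomes contractible. This preserves torsions and shifts all rotation numbers or vectors by the same amount. By Lemma \ref{lem:fix} we may assume that the isotopy fixes $X=\{y\}$.

In both cases we now look for a fixed point of null torsion in $\Sigma$. In case $(ii)$ its trajectory must also be contractible in $\Sigma$.

\subsubsection{Enlarging the fixed set}

Let $\hat\Sigma$ be the compact surface obtained from $\Sigma$ by replacing each point of $X$ by its circle of tangent directions. Its Euler characteristic is negative. Let $r$ be the nearest point retraction of the plane onto $D$ in case $(i)$, and the identity in case $(ii)$. The maps $r\circ f_t$ induce a homotopy of continuous self-maps of $\hat\Sigma$, from the identity to the map $\hat f$ induced by $f$.

The identity has a single Nielsen class, of index $\chi(\hat\Sigma)\ne0$. The index of a Nielsen class is invariant under homotopy \cite[Chapter I]{jiang}. Therefore $\hat f$ has a fixed point $w$ whose trajectory is contractible in $\hat\Sigma$. There are three possibilities.

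\begin{itemize}
\item The point $w$ is a direction $\xi$ at some $z\in X$. The circle over $z$ injects in the fundamental group of $\hat\Sigma$. So $T_1(z,\xi)=0$, and $z$ has null torsion.
\item The point $w$ lies on $\partial\Sigma$. Then it has null torsion. In case $(i)$ this follows from $L_1(w,x)=0$ and Lemma \ref{lem:boundary}.
\item The point $w$ is interior to $\Sigma$ and not in $X$. Its trajectory under $(f_t)_t$ is then contractible in $V$. By Lemma \ref{lem:fix} we can replace $X$ by $X\cup\{w\}$ and start again.
\end{itemize}

If the process stops, we are done. Otherwise it produces infinitely many distinct fixed points $w_j\in\Sigma$. In case $(ii)$ we lift the isotopy to the universal cover, starting from the identity, and choose lifts of the $w_j$ in a bounded set; we keep the same letters. The $w_j$ are fixed by the time-one map. Any two of them are fixed by an isotopy homotopic to the given one, so $L_1(w_i,w_j)=0$.

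After extraction, $w_j\to z$ and the direction of $w_{j+1}-w_j$ converges to a unit vector $\xi$. Then $z$ is fixed by the time-one map, $Df(z)\xi=\xi$, and $T_1(z,\xi)=0$ by \eqref{eq:diagonal}. This is the required point. \qed

\subsection{Proof of Proposition \ref{prop:limit}}

Fix $M$ and the discs $B_j$. Let $U$ be a relatively compact open disc around $z$ such that $f^j(\overline U)$ lies in the interior of $B_j$ for $0\le j\le M$. Fix $n\ge1$ with $f^n(z)\in U$, and a closing $G$ of $f^n$.

For large $k$, the set $g_k^j(\overline U)$ lies in the interior of $B_j$, and $z_k$ and $g_k^n(z_k)$ are distinct points of $U$. So closings of $g_k^n$ are defined for the set $K_k=\{z_k,\dots,g_k^M(z_k)\}$, and we can choose them to converge to $G$. After conjugation by homeomorphisms tending to the identity, they fix $K$. For large $k$ they then induce the same outer automorphism as $G$ on the finitely generated group $\pi_1(S\setminus K)$. This outer automorphism determines the isotopy class relative to $K$ \cite[Chapter 8]{FM}. It is therefore enough to show that, for large $k$, one closing of $g_k^n$ is isotopic to the identity relative to $K_k$.

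Write $g=g_k$, $w=z_k$ and $w'=g^n(w)$, and let $P$ be the orbit of $w$. Choose a $P$-arc $e\subset U$ from $w'$ to $w$. The arcs $g^j(e)$, $0\le j\le M$, lie in the interiors of the $B_j$, so they are disjoint.

We pass to model coordinates, in which $g$ is isotopic to a translation $R$ relative to $P$. The geodesic representative of $g^j(e)$ is $R^j(e^*)$. Hence there is a homeomorphism $\psi$, isotopic to the identity relative to $P$, such that $\psi(g^j(e))=R^j(e^*)$ for $0\le j\le M$. Parametrize $e^*$ by $[0,1]$, from $w'$ to $w$. Choose an isotopy $(h_s)_s$ supported in $\bigcup_j\psi(B_j)$ such that
\[
h_0=\Id,\qquad h_s(R^j(w'))=R^j(e^*(s)),\quad 0\le j\le M .
\]
Then $\psi^{-1}\circ h_1\circ\psi\circ g^n$ is a closing of $g^n$, and it is isotopic to $h_1\circ R^n$ relative to $K_k$.

Now we use the group structure of the model surface. The homeomorphisms
\[
u\longmapsto h_s(R^n(u))+w-e^*(s),\qquad s\in[0,1],
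\]
fix each point $R^j(w)$ of $K_k$. For $s=1$ we get $h_1\circ R^n$. For $s=0$ we get the identity, since $R^n$ is the translation by $w'-w$. \qed

\subsection{Proof of Proposition \ref{prop:rotation}}

If a boundary circle has rotation number $\rho$, we take a minimal subset of it. Assume that this is not the case.

\subsubsection{Approximation by monotone orbits}

There are homeomorphisms $g_k\to f$, equal to $f$ on the boundary, with periodic orbits whose rotation numbers $r_k$, for lifts $\tilde g_k\to\tilde f$, tend to $\rho$. Indeed, if $\rho_n(y)$ does not converge, Franks' theorem allows us to take $g_k=f$. If it converges, then $y$ is interior and not periodic. We then close its orbit between times $n<n'$ as in the proof of Theorem \ref{thm:torus}, choosing $n'/n$ large.

By Boyland's theorem, for large $k$ the map $g_k$ has an interior monotone orbit $P_k$ of rotation number $r_k$. After extraction, $P_k$ converges in the Hausdorff topology to a compact $f$-invariant set $\Omega$.

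\begin{lemma}\label{lem:rotation}
Every ergodic measure on $\Omega$ has rotation number $\rho$.
\end{lemma}

The lemma implies the proposition. It shows that all invariant measures on $\Omega$ have rotation number $\rho$, and hence so do all points of $\Omega$. In particular $\Omega$ avoids the boundary and contains no periodic point. By Proposition \ref{prop:limit}, any minimal set $\Lambda\subset\Omega$ has the required properties.

\subsubsection{Contradiction by using Hopf's theorem}

\begin{proof}[Proof of Lemma \ref{lem:rotation}]
Otherwise $\Omega$ contains a recurrent point with a rotation number $r\ne\rho$. Let $z$ be a lift of this point. Choose consecutive convergents of $\rho$,
\[
\frac{a_1}{b_1}<\rho<\frac{a_2}{b_2},\qquad a_2b_1-a_1b_2=1,
\]
such that $r$ lies outside $J=[a_1/b_1,a_2/b_2]$. Neither of the two maps $\tilde f^{b_j}-a_j$ fixes $z$. Let $B$ be the intersection of the strip with a closed disc centered at $z$, so small that $B$ is disjoint from its images under both maps. By recurrence, there are integers $n\ge1$ and $m$ such that $m/n\notin J$ and $\tilde f^n(z)-m$ lies in the relative interior of $B$.

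Fix $k$ large. Then $r_k$ is interior to $J$, and $B$ is disjoint from its images under the maps $\tilde g_k^{b_j}-a_j$. Moreover there is $w\in\tilde P_k$ such that both $w$ and $w'=\tilde g_k^n(w)-m$ are interior to $B$. These two points are distinct because $r_k\ne m/n$. Join them by a $\tilde P_k$-arc $e$ in the interior of $B$.

We pass to model coordinates and put
\[
s_1=b_1r_k-a_1>0,\qquad s_2=a_2-b_2r_k>0 .
\]
The arc $e$ is disjoint from $\tilde g_k^{b_1}(e)-a_1$ and from $\tilde g_k^{b_2}(e)-a_2$. The geodesic representatives of these two arcs are $e^*+s_1$ and $e^*-s_2$. Hence $e^*$ is disjoint from both $e^*+s_1$ and $e^*+s_2$.

On the other hand, the two ends of $e^*$ differ by
\[
nr_k-m=(a_2n-b_2m)\,s_1+(a_1n-b_1m)\,s_2 .
\]
Since $m/n\notin J$, the two integer coefficients are non-zero and have the same sign. By Hopf's theorem, $e^*$ is disjoint from $e^*+|nr_k-m|$. This is absurd, because these two arcs have an end in common.
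\end{proof}

\subsection{Proof of Proposition \ref{prop:torsion}}\label{sub:torsion}

Let $K\subset\C$ be an infinite closed discrete set and let $z\in K$. A \emph{spoke} of $(K,z)$ is a regular $\mathcal C^1$ $K$-arc starting at $z$. Two spokes are \emph{adjacent} if they coincide or meet only at points of $K$. The \emph{distance} between two spokes is the least number of steps in a chain of adjacent spokes joining them. We need the following estimate, proved in Appendix \ref{app}.

\begin{proposition}\label{prop:spokes}
Let $G$ be the time-one map of an isotopy in $\Diff^1(\C)$ starting at the identity, and let $T_1$, $L_1$ refer to this isotopy. Assume that $G$ fixes $K$ pointwise and is isotopic to the identity relative to $K$, through homeomorphisms. Let $\alpha$ be a spoke of $(K,z)$ with initial tangent vector $\xi$, at distance at most $d$ from $G(\alpha)$. Then
\[
|T_1(z,\xi)-L_1(z,z')|\le2\pi d\qquad\text{for every }z'\in K\setminus\{z\}.
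\]
\end{proposition}

\subsubsection{Segments to the nearest point}

We say that a $\mathcal C^1$ diffeomorphism $H$ of $\C$ is \emph{almost straight} at $(u,u')$ if any two tangent vectors of the oriented arc $H^{-1}([H(u),H(u')])$ have positive scalar product.

\begin{lemma}\label{lem:three}
Let $u\in K$ and let $u'$ be a point of $K\setminus\{u\}$ nearest to $u$. Assume that $H$ is almost straight at $(u,u')$, and let $\sigma$ be a spoke of $(H(K),H(u))$ which is a segment. Then $[u,u']$ and $H^{-1}(\sigma)$ are at distance at most $3$.
\end{lemma}

\begin{proof}
The closed disc with diameter $[u,u']$ meets $K$ only at $u$ and $u'$. So a half $\kappa$ of its boundary circle, going from $u$ to $u'$, is a spoke adjacent to $[u,u']$.

Put $\gamma=H^{-1}([H(u),H(u')])$. Every interior point $v$ of $\gamma$ satisfies $\langle v-u,u'-v\rangle>0$, which means that it lies in the open disc. So $\gamma$ is a spoke adjacent to $\kappa$.

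Finally, $H(\gamma)$ and $\sigma$ are straight spokes of $(H(K),H(u))$, so they are adjacent. Hence $\gamma$ and $H^{-1}(\sigma)$ are adjacent.
\end{proof}

\subsubsection{Estimate of the Torsion at return times}

Let $\Lambda$ be the minimal set and $z\in\Lambda$ the unbraided point. Let $(F_t)_t$ be the lift of the isotopy to $\C$ which starts at the identity. Let $\tilde\Lambda$ be the preimage of $\Lambda$, and let $\tilde z$ be a lift of $z$.

Fix $N\ge1$. The derivatives of $F^{\pm1},\dots,F^{\pm N}$ are bounded and uniformly continuous near $\tilde\Lambda$. So there is $\eta>0$ such that $F,\dots,F^N$ are almost straight at $(u,u')$ whenever $u\in\tilde\Lambda$ and $0<|u'-u|\le\eta$. Since $\Lambda$ is minimal and infinite, there is $M$ such that
\begin{equation}\label{eq:neighbour}
\text{for every }u\in\Lambda\text{ there is }j\in\{1,\dots,M\}\text{ with }0<\operatorname{dist}(u,f^j(u))\le\eta .
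\end{equation}
Let $K\subset\C$ be the preimage of $\{z,\dots,f^M(z)\}$, and choose discs $B_j$ as in the definition of a closing. Let $\chi_j$ be a smooth function supported in $B_j$ and equal to $1$ near $f^j(z)$.

Let $U$ be a small neighborhood of $z$, and let $n\ge1$ satisfy $f^n(z)\in U$. Let $v_j$ be the small vector from $f^{n+j}(z)$ to $f^j(z)$, and put $h=\Id+\sum_j\chi_jv_j$. If $U$ is small enough, independently of $n$, then $\|Dh-\Id\|\le1/4$ and $h\circ f^n$ is a closing which is isotopic to the identity relative to $\{z,\dots,f^M(z)\}$. Lifting this isotopy, we obtain a lift $G$ of $h\circ f^n$ which is isotopic to the identity relative to $K$.

Write
\[
G=H_r\circ\dots\circ H_1,\qquad r\le\frac nN+2,
\]
where $H_1,\dots,H_{r-1}$ belong to $\{F,\dots,F^N\}$ and $H_r$ is a lift of $h$. Since $\|DH_r^{-1}-\Id\|\le1/3$, the map $H_r$ is almost straight at every pair of points.

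For $0\le j\le r$, let $(K_j,u_j)$ be the image of $(K,\tilde z)$ under $H_j\circ\dots\circ H_1$. Let $\sigma_j$ be the segment from $u_j$ to a nearest point of $K_j\setminus\{u_j\}$. As $(K_r,u_r)=(K_0,u_0)$, we may take $\sigma_r=\sigma_0$. By \eqref{eq:neighbour}, each $\sigma_j$ has length at most $\eta$. Lemma \ref{lem:three} shows that $\sigma_j$ and $H_{j+1}^{-1}(\sigma_{j+1})$ are at distance at most $3$. Pulling all these chains back to $(K,\tilde z)$, we find that $\sigma_0$ and $G^{-1}(\sigma_0)$ are at distance at most $3r$.

We join the identity to $G$ by following first $(F_t)_{0\le t\le n}$ and then $((1-t)\Id+tH_r)\circ F^n$, $0\le t\le1$. This isotopy commutes with $u\mapsto u+1$, so the linking number of $\tilde z$ and $\tilde z+1\in K$ vanishes. Its second part turns every vector by less than $\pi$. Proposition \ref{prop:spokes}, applied to $\alpha=G^{-1}(\sigma_0)$, and inequality \eqref{eq:vectors} give
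\[
|T_n(z,\xi)|\le6\pi\Big(\frac nN+2\Big)+2\pi\qquad\text{for every }\xi\ne0 .
\]
This holds for every $n\ge1$ with $f^n(z)\in U$. By minimality these times have bounded gaps, and $T_1$ is bounded on $\Lambda$. Therefore $\limsup_n|\Tor_n(z,\xi)|\le6\pi/N$. Since $N$ is arbitrary, $\Tor(z)=0$. \qed

\appendix
\section{Proof of Proposition \ref{prop:spokes}}\label{app}

Let $\varpi$ be a holomorphic universal covering of $\C\setminus K$ by the upper half-plane $\mathbb H$. We normalize it so that $\infty$ is a cusp over $z$ and
\[
\varpi(\zeta)=z+\varphi(e^{i\zeta}),
\]
where $\varphi$ is holomorphic in the unit disc, $\varphi(0)=0$ and $\varphi'(0)>0$. Let $A:\mathbb H\to\R$ be the continuous argument of $\varpi-z$ such that $A(\zeta)-\re\zeta\to0$ as $\im\zeta\to+\infty$.

Each component of the preimage of a small punctured disc around a point of $K$ is attached to one cusp. A path in that component whose projection tends to the puncture converges to that cusp. Thus a spoke $\alpha:[0,1]\to\C$ has a lift $\hat\alpha:(0,1)\to\mathbb H$ which starts at $\infty$. This lift is unique up to a translation in $2\pi\Z$, and it ends at a real point $b$. Since $\alpha$ has a tangent at $z$, the functions $A(\hat\alpha(s))$ and $\re\hat\alpha(s)$ have a common finite limit $a$ as $s\to0$. The number
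\[
W(\alpha)=b-a
\]
does not depend on the lift. The proposition is an immediate consequence of the next two lemmas.

\begin{lemma}
If $\alpha$ and $\beta$ are adjacent spokes, then $|W(\alpha)-W(\beta)|\le2\pi$.
\end{lemma}

\begin{proof}
We may assume $\alpha\ne\beta$. The disjoint curves $\hat\alpha+2\pi k$, $k\in\Z$, cut $\mathbb H$ into strips. The lift $\hat\beta$ meets none of these curves, so we may choose it between $\hat\alpha$ and $\hat\alpha+2\pi$. The numbers $a'$ and $b'$ attached to $\hat\beta$ then satisfy $a\le a'\le a+2\pi$ and $b\le b'\le b+2\pi$.
\end{proof}

\begin{lemma}
Under the hypotheses of Proposition \ref{prop:spokes},
\[
W(\alpha)-W(G(\alpha))=T_1(z,\xi)-L_1(z,z').
\]
\end{lemma}

\begin{proof}
Let $(G_t)_t$ be an isotopy relative to $K$ from the identity to $G$, and let $(\hat G_t)_t$ be its lift to $\mathbb H$ starting at the identity. For $s$ near $0$ or $1$, the whole path $t\mapsto G_t(\alpha(s))$ stays in a small punctured disc around the corresponding end of $\alpha$. Hence $\hat G_1(\hat\alpha)$ is a lift of $G(\alpha)$ which starts at $\infty$ and ends at the same point $b$ as $\hat\alpha$.

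For $u\ne z$, let $\vartheta(u)$ be the variation of a continuous argument of $G_t(u)-z$ for $t\in[0,1]$. Then $A(\hat G_1(\zeta))-A(\zeta)=\vartheta(\varpi(\zeta))$, and so
\[
W(\alpha)-W(G(\alpha))=\lim_{s\to0}\vartheta(\alpha(s)).
\]
The functions $\vartheta$ and $L_1(z,\cdot)$ are both continuous arguments of $(G(u)-z)/(u-z)$ on $\C\setminus\{z\}$, so they differ by a constant. Since $\vartheta(z')=0$, we have $\vartheta(u)=L_1(z,u)-L_1(z,z')$. The lemma now follows from \eqref{eq:diagonal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} {\sc F.~B\'eguin and Z.~Rezig Boubaker}, {\em Existence of orbits with non-zero torsion for certain types of surface diffeomorphisms}, J. Math. Soc. Japan, 65 (2013), pp.~137--168.

\bibitem{boyland} {\sc P.~Boyland}, {\em Rotation sets and monotone periodic orbits for annulus homeomorphisms}, Comment. Math. Helv., 67 (1992), pp.~203--213.

\bibitem{CT} {\sc J.~Conejeros and F.~A. Tal}, {\em Applications of forcing theory to homeomorphisms of the closed annulus}, arXiv:1909.09881.

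\bibitem{crovisier} {\sc S.~Crovisier}, {\em Ensembles de torsion nulle des applications d\'eviant la verticale}, Bull. Soc. Math. France, 131 (2003), pp.~23--39.

\bibitem{FM} {\sc B.~Farb and D.~Margalit}, {\em A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem{florio} {\sc A.~Florio}, {\em Torsion and linking number for a surface diffeomorphism}, arXiv:1801.07751.

\bibitem{florio2} {\sc A.~Florio}, {\em On the set of points of zero torsion for negative-torsion maps of the annulus}, arXiv:2002.11953.

\bibitem{franks} {\sc J.~Franks}, {\em Recurrence and fixed points of surface homeomorphisms}, Ergodic Theory Dynam. Systems, 8* (1988), pp.~99--107.

\bibitem{franks2} {\sc J.~Franks}, {\em Generalizations of the Poincar\'e--Birkhoff theorem}, Ann. of Math., 128 (1988), pp.~139--151.

\bibitem{GG} {\sc J.-M. Gambaudo and \'E.~Ghys}, {\em Enlacements asymptotiques}, Topology, 36 (1997), pp.~1355--1379.

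\bibitem{handel} {\sc M.~Handel}, {\em The rotation set of a homeomorphism of the annulus is closed}, Comm. Math. Phys., 127 (1990), pp.~339--349.

\bibitem{HKM} {\sc K.~Honda, W.~H. Kazez and G.~Mati\'c}, {\em Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math., 169 (2007), pp.~427--449.

\bibitem{hopf} {\sc H.~Hopf}, {\em \"Uber die Sehnen ebener Kontinuen und die Schleifen geschlossener Wege}, Comment. Math. Helv., 9 (1937), pp.~303--319.

\bibitem{jiang} {\sc B.~Jiang}, {\em Lectures on Nielsen Fixed Point Theory}, Contemp. Math. 14, American Mathematical Society, 1983.

\bibitem{katok} {\sc A.~Katok}, {\em Some remarks on Birkhoff and Mather twist map theorems}, Ergodic Theory Dynam. Systems, 2 (1982), pp.~185--194.

\bibitem{KS} {\sc M.~Khovanov and P.~Seidel}, {\em Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc., 15 (2002), pp.~203--271.

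\bibitem{lecalvez} {\sc P.~Le~Calvez}, {\em Une version feuillet\'ee \'equivariante du th\'eor\`eme de translation de Brouwer}, Publ. Math. Inst. Hautes \'Etudes Sci., 102 (2005), pp.~1--98.

\bibitem{MN} {\sc S.~Matsumoto and H.~Nakayama}, {\em On the Ruelle invariants for diffeomorphisms of the two torus}, Ergodic Theory Dynam. Systems, 22 (2002), pp.~1263--1267.

\bibitem{parwani} {\sc K.~Parwani}, {\em Monotone periodic orbits for torus homeomorphisms}, Proc. Amer. Math. Soc., 133 (2005), pp.~1677--1683.

\bibitem{ruelle} {\sc D.~Ruelle}, {\em Rotation numbers for diffeomorphisms and flows}, Ann. Inst. H. Poincar\'e Phys. Th\'eor., 42 (1985), pp.~109--115.

\bibitem{yan} {\sc J.~Yan}, {\em Existence of torsion-low maximal identity isotopies for area preserving surface homeomorphisms}, arXiv:1409.3839.

\end{thebibliography}

\end{document}
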